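\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The elliptic Deligne--Simpson problem]{The Deligne--Simpson problem for symmetric elliptic difference equations}
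\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of the root system $E_{n+1}$, for the existence of an irreducible symmetric elliptic difference equation with prescribed singularities and non-torsion step. When the condition holds, we show that the moduli stack of equations with these singularities is irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $C$ be a smooth complex projective curve of genus one, let $\pi_0,\pi_1:C\to\PP^1$ be two maps of degree two, and let $L$ be a line bundle of degree two on $C$. We write $J=\Pic^0(C)$ additively, and \emph{we assume throughout that the class $q\in J$ of $\pi_1^*\cO(1)\otimes\pi_0^*\cO(-1)$ has infinite order}. Following Rains \cite{R13,R16}, a \emph{symmetric elliptic difference equation} of order $r$ is given by vector bundles $V,W$ of rank $r$ on $\PP^1$ and an injective morphism
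\[
B:\pi_1^*V\longrightarrow\pi_0^*W\otimes L.
\]
In a suitable coordinate, $B$ encodes a system $v(z+q)=A(z)v(z)$, $v(-z)=v(z)$ with theta function coefficients. The singularities of the equation are recorded by the cokernel of $B$. The \emph{Deligne--Simpson problem} asks which singularities occur for an irreducible equation.

Rains expresses the singularities as follows. Fix $n\geq3$, and let $N$ be the lattice with basis $s,f,e_1,\dots,e_n$, where $s\cdot f=1$, $e_i^2=-1$, and the other products are zero. Set $\kappa=2s+2f-\sum e_i$ and $\Lambda=\kappa^\perp$. Let $P$ be the variety of homomorphisms $\rho:N\to\Pic(C)$ such that $\deg\rho(D)=D\cdot\kappa$. Each $\rho\in P$ defines a noncommutative rational surface $X_\rho$ with anticanonical curve $C$. It is the blow-up of a noncommutative ruled surface at points $x_1,\dots,x_n$ of $C$, and up to multiples of $q$ we have $\rho(s)=L$, $\rho(f)=\pi_0^*\cO(1)$ and $\rho(e_i)=\cO(x_i)$. Let $\cA_\rho$ be the abelian category of coherent sheaves on $X_\rho$ which are disjoint from~$C$. An \emph{equation of type $(\rho,\alpha)$} is an object of $\cA_\rho$ with first Chern class
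\[
\alpha=rs+df-\textstyle\sum m_ie_i\in\Lambda,
\]
and it is \emph{irreducible} if it is a simple object.

For instance, suppose that $\rho(e_i-e_j)$ and $\rho(f-e_i-e_j)$ lie outside $\ZZ q$ for all $i\neq j$. In Rains's dictionary (see \cite[\S12]{R19}), an equation of type $(\rho,\alpha)$ is then a morphism $B$ as above with cokernel $\bigoplus\cO_{x_i}^{m_i}$. It is irreducible if $B$ does not restrict to a pair of nonzero proper subbundles of $V$ and $W$ of equal rank. The remaining values of $\rho$ account for resonances and non-semisimple singularities. Our results hold for every $\rho$.

For Fuchsian differential equations, Katz \cite{Katz} solved the problem in the rigid case by an algorithm which lowers the rank, later extended to irregular singularities by Deligne and Arinkin \cite{Arinkin}. Crawley-Boevey solved the additive variant in terms of a root system \cite{CB03a} and conjectured a similar answer for monodromy matrices. That the conjectured condition is sufficient was shown in \cite{CBS}. Proofs of its necessity have appeared only recently \cite{CBH,Shu,Hennecart}.

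In the elliptic case, the closest earlier work is that of Rains (see also the book \cite{R25}). He determined the classes of integral curves in the commutative limit $q=0$ \cite{R13}. For general $q$, he reduced rigid equations to order one and described the two-dimensional fine moduli spaces \cite{R16}. In \cite{R19} he also proved existence results for irreducible one-dimensional sheaves with given invariants, by reduction to surfaces which are finite over their centre. These may overlap with the existence statements below, which we prove by a different method. The main new points are the necessity of the criterion in Theorem~\ref{th:B}, and Theorem~\ref{th:C} for arbitrary types.

\subsubsection*{Order one}
In the non-resonant situation above, take $r=1$ and $m_i\in\{0,1\}$. Then $B$ is a section of a line bundle with divisor $\sum m_ix_i$. By Abel's theorem it exists, for suitable degrees of $V$ and $W$, if and only if $\rho(\alpha)\in\ZZ q$. In higher order, taking determinants shows that this condition remains necessary. It plays the role of the Fuchs relation.

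\subsubsection*{Existence}
The even lattice $\Lambda$ has a basis of \emph{simple roots}
\[
s-f,\qquad f-e_1-e_2,\qquad e_i-e_{i+1}\quad(1\leq i<n).
\]
Their intersection matrix is the opposite of the Cartan matrix of type $E_{n+1}$. Let $R^+$ be the set of positive roots, real or imaginary, of the corresponding Kac--Moody algebra. We set
\[
R^+_\rho=\{\alpha\in R^+\mid\rho(\alpha)\in\ZZ q\},\qquad p(\alpha)=1+\alpha^2/2,
\]
and we let $\Gamma_\rho$ be the set of nonempty sums of elements of $R_\rho^+$.

\begin{theoremalph}[Existence]\label{th:A}
Let $\alpha\in\Lambda$ be nonzero. An equation of type $(\rho,\alpha)$ exists if and only if $\alpha\in\Gamma_\rho$.
\end{theoremalph}

\subsubsection*{Irreducible equations}
Our main result is the solution of the Deligne--Simpson problem.

\begin{theoremalph}[Irreducible equations]\label{th:B}
For $\rho\in P$ and $\alpha\in\Lambda$, the following are equivalent.
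\begin{enumerate}
\item There exists an irreducible equation of type $(\rho,\alpha)$.
\item We have $\alpha\in R^+_\rho$, and $p(\alpha)>\sum p(\beta_i)$ whenever $\alpha=\beta_1+\dots+\beta_k$ with $k\geq2$ and $\beta_i\in R^+_\rho$.
\item We have $\alpha\in\Gamma_\rho$, and $\beta\cdot\gamma\geq2$ whenever $\alpha=\beta+\gamma$ with $\beta,\gamma\in\Gamma_\rho$.
\end{enumerate}
\end{theoremalph}

Conditions (2) and (3) have the same form as those of \cite{CB01} for deformed preprojective algebras. Each involves only finitely many decompositions. Corollary~\ref{cor:chamber} makes them explicit in the fundamental chamber.

\subsubsection*{Moduli}
Let $\cM_\rho(\alpha)$ be the stack of equations of type $(\rho,\alpha)$.

\begin{theoremalph}[Moduli]\label{th:C}
Under the conditions of Theorem~\ref{th:B}, the stack $\cM_\rho(\alpha)$ is irreducible of dimension $\alpha^2+1$. The irreducible equations are smooth points of it and are dense. They thus belong to a single family, with $2p(\alpha)$ accessory parameters.
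\end{theoremalph}

\begin{remark}
Theorem~\ref{th:A} is proved by an induction along reflections, as in Katz's algorithm, but without any integral transform. Shifts of $\rho$ by multiples of $q$ do not change $\cA_\rho$, and they are Zariski dense. This lets us move $\rho$ to a point where the required reflection is a spherical twist. For the necessity in Theorem~\ref{th:B}, we test a hypothetical irreducible equation against a complete two-dimensional family of smaller sheaves and compare second Chern classes.
\end{remark}

\begin{example}
For $n\geq8$, let $\delta=2s+2f-e_1-\dots-e_8$. The class $k\delta$ describes equations of order $2k$ with eight singular points of multiplicity $k$. An irreducible one exists if and only if $\rho(\delta)$ has order exactly $k$ in $J/\ZZ q$.
\end{example}

\begin{example}
The class $\alpha=k\delta+e_8-e_9$, with $k\geq2$, describes equations of order $2k$ with multiplicities $(k,\dots,k,k-1,1)$ at nine points. If $\rho(\alpha)\in\ZZ q$, such equations exist. They are all reducible if and only if $\rho(\delta)\in\ZZ q$.
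\end{example}

\section{Existence}
We first state the results of Rains that we use, and then prove Theorem~\ref{th:A}. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$.

\subsection{The surfaces $X_\rho$}\label{sub:facts}
The following properties are taken from \cite[\S\S9--11 and \S13.3]{R16} and \cite[\S\S6--12]{R19}. Sheaves are always coherent.

\begin{enumerate}
\item[(F1)] \emph{Duality.} The $\Ext$ groups between sheaves on $X_\rho$ are finite-dimensional. There is an autoequivalence $\theta$ for which Serre duality
\[
\Ext^i(M,M')\simeq\Ext^{2-i}(M',\theta M)^*
\]
holds, and a natural morphism $\theta M\to M$. The category $\cA_\rho$ consists of the sheaves for which this morphism is invertible. It is stable under subsheaves, quotients and extensions. As $q$ has infinite order, its nonzero objects are pure of dimension one.

\item[(F2)] \emph{Numerical invariants.} The rank, the Chern class $c_1$ and the Euler characteristic $\chi$ identify $K_0(X_\rho)$ with $\ZZ\oplus N\oplus\ZZ$, and only the zero sheaf has class zero. The sheaves of rank zero are those of dimension $\leq1$, and for them the Euler form is $\chi(M,M')=-c_1(M)\cdot c_1(M')$. A class $H\in N$ which is positive on $\kappa$, on $e_n$ and on all simple roots is ample on every $X_\rho$. In particular $H\cdot c_1(M)>0$ if $\dim M=1$, whereas $c_1(M)=0$ if $\dim M=0$.

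\item[(F3)] \emph{Determinant and twists.} With a suitable normalization of $\rho$ and of the sign of $q$, we have $\rho(c_1(M))=\chi(M)q$ for $M\in\cA_\rho$. For $D\in N$, twisting by $D$ is an equivalence $\cA_\rho\simeq\cA_{\rho'}$ preserving $c_1$, where $\rho'(\beta)=\rho(\beta)+(D\cdot\beta)q$.

\item[(F4)] \emph{Families.} The pairs $(\rho,M)$, with $M$ a sheaf on $X_\rho$, form an algebraic stack locally of finite type over $P$. Relative to $P$, infinitesimal automorphisms and deformations are given by $\End(M)$ and $\Ext^1(M,M)$, and obstructions lie in $\Ext^2(M,M)$. The condition $M\in\cA_\rho$ is open. For two flat families, $\RHom$ is a perfect complex on the base, compatible with base change. The Quot scheme of quotients of a sheaf with given class in $K_0(X_\rho)$ is projective.

\item[(F5)] \emph{Negative curves.} There is a one-dimensional sheaf $\cO_{e_n}$ with Chern class $e_n$. If $\eps$ is a simple root and $\rho(\eps)\in\ZZ q$, there is an object $E_\eps$ of $\cA_\rho$ with Chern class $\eps$.
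\end{enumerate}

The \emph{class} of an object of $\cA_\rho$ will mean its Chern class. By (F3) it determines $\chi$, hence the image of the object in $K_0(X_\rho)$, and does so linearly. A \emph{brick} is an object $M$ of $\cA_\rho$ with $\End(M)=\CC$.

The classes $H=as+bf-\sum(n+1-i)e_i$, with $b>a\geq2n$ and $b$ large, are ample and satisfy $H^2>0$. We fix one of them and call $H\cdot\alpha$ the \emph{degree} of~$\alpha$. Nonzero objects of $\cA_\rho$ have positive degree, so all objects have finite length. For each simple root $\eps$, some choice of $a,b$ gives $H\cdot\eps=1$. Hence $E_\eps$ is simple.

For $M\in\cA_\rho$ and any sheaf $F$ of rank zero, (F1) and (F2) give
\begin{equation}\label{eq:RR}
c_1(M)\cdot c_1(F)=\ext^1(M,F)-\hom(M,F)-\hom(F,M).
\end{equation}
Thus a brick of class $\alpha$ has $\ext^1(M,M)=2p(\alpha)$, and in particular $\alpha^2\geq-2$.

\begin{lemma}\label{lem:neg}
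\textup{(a)} If $S\in\cA_\rho$ is simple, $F$ has rank zero and $c_1(S)\cdot c_1(F)<0$, then $S$ is a subsheaf or a quotient of $F$.

\textup{(b)} The class $\alpha$ of any object of $\cA_\rho$ satisfies $\alpha\cdot e_n\geq0$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:RR}. Since $H\cdot e_n=1$, a nonzero subquotient of $\cO_{e_n}$ lying in $\cA_\rho$ would have class $e_n$, which is not in $\Lambda$. So both $\hom$ terms in \eqref{eq:RR} vanish for $F=\cO_{e_n}$, and (b) follows.
\end{proof}

The lattice $N$ is unimodular of signature $(1,n+1)$. We refer to the following consequences as the \emph{Hodge index theorem}.
\begin{itemize}
\item If $x^2>0$, then $x^2y^2\leq(x\cdot y)^2$ for all $y$.
\item If $x\neq0$ and $x^2=x\cdot y=0$, then $y^2\leq0$, with equality only if $y$ is proportional to $x$.
\item If $x,y$ have positive degree and $x^2,y^2\geq0$, then $x\cdot y\geq0$, with equality only if they are proportional and isotropic.
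\end{itemize}

We also use the following facts from \cite[Chap.~1, 3, 5]{Kac}. For a simple root $\eps$, the reflection $w_\eps(\alpha)=\alpha+(\alpha\cdot\eps)\eps$ permutes $R^+\smallsetminus\{\eps\}$. A positive root which is not simple is the sum of a simple root and a positive root. Real roots have square $-2$ and imaginary roots have square $\geq0$. Let
\[
\cF=\{\alpha\in\Lambda\smallsetminus\{0\}\mid d\geq r\geq m_1+m_2,\ m_1\geq\dots\geq m_n\geq0\}.
\]
This is the set of nonzero $\alpha\in\Lambda$ which are nonnegative on $e_n$ and on the simple roots. The coefficients of $\alpha\in\cF$ on the simple roots are $r$, $r+d$, $r+d-m_1$ and $m_{i+1}+\dots+m_n$ for $2\leq i<n$, so they are nonnegative. No connected component of the support of $\alpha$ is of finite type. Each therefore contains the branch node, and the support is connected. Hence $\cF$ is the set of positive imaginary roots in the fundamental chamber.

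\subsection{Moving the parameters}
For nonzero $\alpha\in\Lambda$, let $\alpha^\circ$ be the primitive vector of which $\alpha$ is a positive multiple. For $u\in J$, set
\[
P_\alpha(u)=\{\rho\in P\mid\rho(\alpha^\circ)=u\}.
\]
This is an irreducible hypersurface of $P$, and a torsor under $\Hom(N/\ZZ\alpha^\circ,J)\simeq J^{n+1}$. We call $\rho\in P_\alpha(u)$ \emph{generic} if every $\beta\in\Lambda$ with $\rho(\beta)\in\ZZ q$ is a multiple of $\alpha^\circ$. The generic points form the complement of countably many proper closed subsets, so every nonempty open subset contains one.

\begin{lemma}\label{lem:deform}
Let $\rho\in P_\alpha(u)$ and let $M\in\cA_\rho$ have class $\alpha$.
\begin{enumerate}
\item[(a)] We have $\dim_M\cM_\rho(\alpha)\geq\alpha^2+1$. If $M$ is a brick, equality holds and $M$ is a smooth point.
\item[(b)] If equality holds, $\cM_{\rho'}(\alpha)$ is nonempty for all $\rho'$ in a dense open subset of $P_\alpha(u)$.
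\item[(c)] If $M$ is a brick, $\cA_{\rho'}$ contains a brick of class $\alpha$ for every $\rho'\in P_\alpha(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM$ be the stack of pairs $(\rho',M')$ with $M'\in\cA_{\rho'}$ having the same $c_1$ and $\chi$ as $M$. Since $P$ is smooth, the obstruction theory in (F4) gives
\[
\dim_{(\rho,M)}\cM\geq\dim P-\chi(M,M)=\dim P+\alpha^2.
\]
By (F3), the image of $\cM$ in $P$ lies in the hypersurface $\rho'(\alpha)=\chi(M)q$, of which $P_\alpha(u)$ is a connected component. The inequality in (a) follows. For a brick, the lower bound equals $\ext^1(M,M)-\hom(M,M)$, which proves the rest of (a). If equality holds, the image of any neighbourhood of $(\rho,M)$ has dimension at least $\dim P-1$. It therefore contains a dense open subset of $P_\alpha(u)$, which proves (b).

Being a brick is an open condition, so in case (c) there are bricks of class $\alpha$ over a dense open subset $U\subset P_\alpha(u)$. As $N$ is unimodular, the twists by $D\in\alpha^\perp$ act on $P_\alpha(u)$ through the subgroup $(\ZZ q)^{n+1}$ of $J^{n+1}$. This subgroup is Zariski dense, so every orbit meets $U$. We conclude by (F3).
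\end{proof}

The next estimate adapts the count by ``top-types'' of \cite{CB03b}. Its proof is given in the appendix.

\begin{proposition}\label{prop:dim}
The objects of $\cA_\rho$ of class $\alpha$ whose composition factors have classes $\beta_1,\dots,\beta_k$ lie in a countable union of constructible subsets of $\cM_\rho(\alpha)$ of dimension at most $\alpha^2/2+\sum p(\beta_i)$.
\end{proposition}

We have $\alpha^2+1=\alpha^2/2+p(\alpha)$. Moreover, a nonempty stack of finite type over $\CC$ is not a countable union of constructible subsets of smaller dimension. Together with Lemma~\ref{lem:deform}(a), this gives:

\begin{corollary}\label{cor:dim}
Suppose that $\cM_\rho(\alpha)$ is nonempty, and that $\sum p(\beta_i)\leq p(\alpha)$ whenever the $\beta_i$ are the classes of the composition factors of a non-simple object of class $\alpha$. Then $\cM_\rho(\alpha)$ has dimension $\alpha^2+1$ at every point. If the inequality is always strict, simple objects are dense in $\cM_\rho(\alpha)$.\qed
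\end{corollary}

\subsection{Reflections}
\begin{lemma}\label{lem:reflect}
Let $\eps$ be a simple root not proportional to $\alpha$. If bricks of class $\alpha$ exist over $P_\alpha(u)$, then bricks of class $w_\eps\alpha$ exist over $P_{w_\eps\alpha}(u)$.
\end{lemma}

\begin{proof}
Since $J$ is divisible, there is $\rho\in P$ with $\rho(\alpha^\circ)=u$ and $\rho(\eps)=0$. It lies on both hypersurfaces, so by Lemma~\ref{lem:deform}(c) it suffices to work in $\cA_\rho$. Let $M\in\cA_\rho$ be a brick of class $\alpha$, and set $E=E_\eps$. We have $\theta E\simeq E$, $\End(E)=\CC$ and $\Ext^1(E,E)=0$. Thus $E$ is spherical, and by \cite{ST} it defines an autoequivalence $\Phi$ of the bounded derived category, with distinguished triangles
\begin{gather*}
\RHom(E,M)\otimes E\longrightarrow M\longrightarrow\Phi(M),\\
\Phi^{-1}(M)\longrightarrow M\longrightarrow\RHom(M,E)^*\otimes E.
\end{gather*}
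Both $\Phi(M)$ and $\Phi^{-1}(M)$ have Chern class $w_\eps\alpha$ and endomorphism ring $\CC$. It remains to see that one of them lies in $\cA_\rho$.

As $E$ is simple, the composite of two nonzero morphisms $M\to E\to M$ would be nonzero and not invertible. Hence $\Hom(M,E)=0$ or $\Hom(E,M)=0$. In the first case $\Ext^2(E,M)=0$, and $\Hom(E,M)\otimes E\to M$ is injective because $E$ is simple. So $\Phi(M)$ is a sheaf, namely an extension of $\Ext^1(E,M)\otimes E$ by a quotient of $M$. In the second case $\Ext^2(M,E)=0$ and $M\to\Hom(M,E)^*\otimes E$ is surjective. So $\Phi^{-1}(M)$ is an extension of a subsheaf of $M$ by $\Ext^1(M,E)^*\otimes E$.
\end{proof}

\begin{proposition}\label{prop:root}
The class $\alpha$ of a brick of $\cA_\rho$ belongs to $R^+_\rho$.
\end{proposition}

\begin{proof}
By (F3) it suffices to show that $\alpha\in R^+$. We use induction on the degree, for all $\rho$ at once. If $\alpha$ is nonnegative on all simple roots, then $\alpha\in\cF$ by Lemma~\ref{lem:neg}(b). Otherwise $\alpha\cdot\eps<0$ for some simple root $\eps$. If $\alpha$ is proportional to $\eps$, then $\alpha=\eps$ since $\alpha^2\geq-2$. If not, $w_\eps\alpha$ is the class of a brick by Lemma~\ref{lem:reflect}, and has smaller degree. It is thus a positive root different from $\eps$, and so is $\alpha$.
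\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
We need a numerical lemma for the classes at which the reflections stop.

\begin{lemma}\label{lem:num}
If $\alpha\in\cF$, $\alpha^2>0$ and $\alpha=\sum\beta_i$ with $\beta_i\in R^+$, then $\sum p(\beta_i)\leq p(\alpha)$.
\end{lemma}

\begin{proof}
Any partial sum $\gamma$ of the $\beta_i$ satisfies $0\leq\alpha\cdot\gamma\leq\alpha^2$. By the Hodge index theorem, $p(\gamma)\leq p(\alpha)$. Let $\beta_1,\dots,\beta_k$ be the imaginary terms, and let $\gamma$ be their sum. The other terms have $p=0$, so we may assume $k\geq1$. We have
\begin{equation}\label{eq:p}
p(\beta_1+\dots+\beta_k)=\sum_{i\leq k}p(\beta_i)+\sum_{i<j\leq k}\beta_i\cdot\beta_j-(k-1).
\end{equation}
Suppose that $\beta_1,\dots,\beta_k$ do not all lie on one isotropic ray. The products $\beta_i\cdot\beta_j$ are nonnegative, and the graph joining $i$ to $j$ when the product is positive is connected. Hence $p(\gamma)\geq\sum p(\beta_i)$.

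Suppose now that they lie on one isotropic ray, so that $\sum p(\beta_i)=k$. Since $\alpha\cdot\beta_1>0$, some real term $\beta_j$ satisfies $\beta_j\cdot\beta_1>0$. Then $p(\gamma+\beta_j)=\gamma\cdot\beta_j\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Necessity follows from Proposition~\ref{prop:root}, applied to composition factors. For sufficiency, by taking direct sums we may assume $\alpha\in R^+_\rho$. We use induction on the degree, for all $\rho$ at once. Set $u=\rho(\alpha^\circ)$. Simple roots are covered by (F5), so we assume that $\alpha$ is not simple.

Suppose that $\alpha\cdot\eps<0$ for a simple root $\eps$. Then $\beta=w_\eps\alpha$ is a positive root of smaller degree. By induction there is an object of class $\beta$ at a generic point of $P_\beta(u)$. Its composition factors are bricks whose classes are multiples of $\beta^\circ$. By Lemma~\ref{lem:reflect} they give bricks in $\cA_\rho$, whose direct sum has class $\alpha$.

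Otherwise $\alpha\in\cF$. Write $\alpha=k\alpha^\circ$. If $k'u\in\ZZ q$ for some $0<k'<k$, we apply the induction hypothesis to the roots $k'\alpha^\circ$ and $(k-k')\alpha^\circ$. So we assume that there is no such $k'$. Choose a simple root $\eps$ with $\alpha-\eps\in R^+$, and choose $\rho_0\in P_\alpha(u)$ with $\rho_0(\eps)=0$. By induction $\cA_{\rho_0}$ contains objects of classes $\eps$ and $\alpha-\eps$, so $\cM_{\rho_0}(\alpha)$ is nonempty.

The hypothesis of Corollary~\ref{cor:dim} holds at $\rho_0$. If $\alpha^2>0$, this follows from Proposition~\ref{prop:root} and Lemma~\ref{lem:num}. If $\alpha^2=0$, the classes $\beta_i$ of the factors of a non-simple object satisfy $\alpha\cdot\beta_i\geq0$, with sum zero. They are thus orthogonal to $\alpha$, and none is proportional to $\alpha$ by our assumption on $u$. Hence $p(\beta_i)=0$ for all $i$.

By Corollary~\ref{cor:dim} and Lemma~\ref{lem:deform}(b), there is an object of class $\alpha$ at some generic point of $P_\alpha(u)$. Its composition factors are bricks whose classes are multiples of $\alpha^\circ$. By Lemma~\ref{lem:deform}(c), bricks of the same classes exist in $\cA_\rho$, and we take their direct sum.
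\end{proof}

\section{Irreducible equations}
We turn to Theorem~\ref{th:B}. From now on $\rho$ is fixed. We write $\beta\prec\alpha$ if $\beta$ and $\alpha-\beta$ belong to $\Gamma_\rho$.

\subsection{Sufficiency}\label{sub:suff}
If (2) holds, then simple objects exist and are dense in $\cM_\rho(\alpha)$, by Theorem~\ref{th:A}, Proposition~\ref{prop:root} and Corollary~\ref{cor:dim}. Thus (2) implies (1).

Suppose that (3) holds, and let $\alpha=\beta_1+\dots+\beta_k$ with $k\geq2$ and $\beta_i\in R_\rho^+$. Summing the inequalities $\beta_i\cdot(\alpha-\beta_i)\geq2$ gives $\sum_{i<j}\beta_i\cdot\beta_j\geq k$. By \eqref{eq:p}, $p(\alpha)>\sum p(\beta_i)$. As before, a simple object of class $\alpha$ exists, and then $\alpha\in R^+_\rho$ by Proposition~\ref{prop:root}. Thus (3) implies (2).

The rest of this section shows that (1) implies (3).

\subsection{Complete test families}
\begin{lemma}\label{lem:test}
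Let $T\in\cA_\rho$ be simple of class $\tau$, with $p=p(\tau)\geq1$. There exist a smooth connected projective variety $Y$ of dimension $2p$ and a flat family $(F_y)_{y\in Y}$ of sheaves on $X_\rho$ such that
\begin{itemize}
\item $[F_y]=[T]$ in $K_0(X_\rho)$ for all $y$,
\item the set $Y_T=\{y\mid F_y\simeq T\}$ is finite and nonempty,
\item at each $y\in Y_T$, the Kodaira--Spencer map from the tangent space of $Y$ to $\Ext^1(T,T)$ is bijective.
\end{itemize}
\end{lemma}

The sheaves $F_y$ are not required to lie in $\cA_\rho$, nor even to be pure.

\begin{proof}
By ampleness there is a sheaf $G$ with $h=\hom(G,T)>0$ and $\Ext^i(G,T)=0$ for $i>0$. Let $Z$ be the projective scheme of quotients of $G$ with class $[T]$. Every nonzero morphism $G\to T$ is surjective, so the quotients isomorphic to $T$ form a projective space $Z_T\subset Z$ of dimension $h-1$. Since $\Ext^1(G,T)=0$, the morphism from $Z$ to the stack of sheaves on $X_\rho$ is smooth along $Z_T$. By Lemma~\ref{lem:deform}(a), $Z$ is smooth along $Z_T$. At a point of $Z_T$ with kernel $G'$, the exact sequence
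\[
0\to\End(T)\to\Hom(G,T)\to\Hom(G',T)\to\Ext^1(T,T)\to0
\]
identifies the normal space of $Z_T$ with $\Ext^1(T,T)$, through the Kodaira--Spencer map.

Cut the irreducible component of $Z$ containing $Z_T$ by $h-1$ general hyperplanes. By Bertini's theorem, we get an irreducible variety of dimension $2p$ which meets $Z_T$ transversally, in a nonempty finite set of smooth points. We take for $Y$ a resolution which is an isomorphism over the smooth locus.
\end{proof}

For a sheaf $M$ on $X_\rho$, let $\cH(M)$ be the perfect complex on $Y$ with derived fibres $\RHom(M,F_y)$. It is represented by a complex of vector bundles in degrees $0,1,2$, and its class in $K_0(Y)$ depends only on $[M]$, additively. Suppose that $M\in\cA_\rho$ satisfies
\begin{equation}\label{eq:nohom}
\Hom(M,F_y)=\Hom(F_y,M)=0\quad\text{for all }y\in Y.
\end{equation}
Then, by duality, $\cH(M)[1]$ is a vector bundle of rank $c_1(M)\cdot\tau$.

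For $M=T$, these $\Hom$ spaces vanish at every $y\notin Y_T$. Indeed, a nonzero morphism in either direction is injective or surjective, hence is an isomorphism because $[F_y]=[T]$. Near $y\in Y_T$, a minimal model of $\cH(T)$ has the form
\begin{equation}\label{eq:model}
\cO_Y\xrightarrow{\ a\ }\cO_Y^{2p}\xrightarrow{\ b\ }\cO_Y.
\end{equation}
The linear terms of $a$ and $b$ are the Yoneda products with the Kodaira--Spencer class, on $\End(T)$ and on $\Ext^1(T,T)$ respectively. The Kodaira--Spencer map is bijective, and the product on $\Ext^1(T,T)$ is nondegenerate by Serre duality. Hence \emph{the entries of $a$ generate the maximal ideal of $y$, and so do those of $b$}.

\begin{proposition}\label{prop:obstruction}
Let $\tau,\alpha,\alpha_1$ be classes of simple objects of $\cA_\rho$, with $\tau^2=0$.
\begin{enumerate}
\item[(a)] If $\alpha$ is proportional to $\tau$, then $\alpha=\tau$.
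\item[(b)] If $\alpha\cdot\tau=1$ and $\alpha=\alpha_1+j\tau$ with $j\in\ZZ$, then $j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), suppose that $\alpha\neq\tau$. By symmetry, we may assume that $\alpha$ has the larger degree. In both cases, let $T,S,S_1$ be simple objects of classes $\tau,\alpha,\alpha_1$, and apply Lemma~\ref{lem:test} to $T$. Then $Y$ is a surface, $\cH(T)$ is acyclic outside $Y_T$, and \eqref{eq:model} is a Koszul complex. Thus $\cH(T)\simeq\cO_{Y_T}[-2]$, and
\begin{equation}\label{eq:ch}
c_1(\cH(T))=0,\qquad\deg\ch_2(\cH(T))=\#Y_T>0.
\end{equation}

(a) The degree of $S$ is too large for it to be a subsheaf or a quotient of any $F_y$. So $S$ satisfies \eqref{eq:nohom}, and $\cH(S)=0$ since $\alpha\cdot\tau=0$. But $[S]$ is a positive rational multiple of $[T]$, which contradicts \eqref{eq:ch}.

(b) We claim that $S$ satisfies \eqref{eq:nohom}. If not, $S$ is a subsheaf or a quotient of some $F_y$. The corresponding cokernel or kernel $F'$ has Chern class $\tau-\alpha$, and $\tau\cdot(\tau-\alpha)=-1$. By Lemma~\ref{lem:neg}(a), $T$ is a subsheaf or a quotient of $F'$. This is impossible, as $F'$ has smaller degree than $T$. The same argument applies to $S_1$, since $\alpha_1\cdot\tau=1$.

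Therefore $\cH(S)[1]$ and $\cH(S_1)[1]$ are line bundles $\mathcal L$ and $\mathcal L_1$ on $Y$. From $[S]=[S_1]+j[T]$ we get
\[
[\mathcal L_1]-[\mathcal L]=j\,[\cH(T)].
\]
By \eqref{eq:ch}, the two line bundles have the same $c_1$. They then have the same $\ch_2$, and \eqref{eq:ch} forces $j=0$.
\end{proof}

\subsection{Necessity}
\begin{lemma}\label{lem:isotropic}
Let $\alpha\in\Gamma_\rho$ be such that $\alpha\cdot\beta\geq0$ for all $\beta\prec\alpha$, and suppose that condition \textup{(3)} fails. Then there is a simple object whose class $\tau$ is isotropic, has smaller degree than $\alpha$, and satisfies one of the following:
\begin{enumerate}
\item[(i)] $\alpha$ is proportional to $\tau$;
\item[(ii)] $\alpha\cdot\tau=1$ and $\tau\prec\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\beta+\gamma$ with $\beta,\gamma\in\Gamma_\rho$ and $\beta\cdot\gamma\leq1$. Then $\beta^2=\alpha\cdot\beta-\beta\cdot\gamma\geq-1$, so $\beta^2\geq0$ because $\Lambda$ is even. Likewise $\gamma^2\geq0$. By the Hodge index theorem, $\beta\cdot\gamma\geq0$ and $\beta^2\gamma^2\leq1$, so we may assume $\beta^2=0$. Then either $\alpha\cdot\beta=\alpha^2=0$, or $\alpha\cdot\beta=1$ and $\alpha^2\geq2$.

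Choose $\beta_1$ of least degree among the classes with $\beta_1\preceq\beta$ and $\beta_1^2\geq0$. The hypothesis on $\alpha$ gives $0\leq\alpha\cdot\beta_1\leq\alpha\cdot\beta$. By the Hodge index theorem again, $\beta_1^2=0$, and either $\alpha$ is proportional to $\beta_1$ or $\alpha\cdot\beta_1=1$.

The class $\eta$ of any simple object satisfies $\beta_1\cdot\eta\geq0$. Otherwise Theorem~\ref{th:A} and Lemma~\ref{lem:neg}(a) would give $\eta\prec\beta_1$, and $(\beta_1-\eta)^2=\eta^2-2\beta_1\cdot\eta\geq0$ would contradict the choice of $\beta_1$.

Let $\tau$ be the element of $\Gamma_\rho$ of least degree on the ray through $\beta_1$. Consider a non-simple object of class $\tau$. The classes of its composition factors have nonnegative products with $\tau$, and these products add up to zero. The classes are thus orthogonal to $\tau$, and by minimality none is proportional to $\tau$. They all have $p=0$, while $p(\tau)=1$. By Corollary~\ref{cor:dim} there is a simple object of class $\tau$. Finally, if $\alpha\cdot\beta_1=1$, then $\beta_1$ is primitive and $\tau=\beta_1\prec\alpha$.
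\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:B}]
Let $\alpha$ be the class of a simple object. By Theorem~\ref{th:A} and Lemma~\ref{lem:neg}(a), we have $\alpha\in\Gamma_\rho$ and $\alpha\cdot\beta\geq0$ for all $\beta\prec\alpha$. Suppose that (3) fails, and let $\tau$ be as in Lemma~\ref{lem:isotropic}. Case (i) is excluded by Proposition~\ref{prop:obstruction}(a). So $\alpha\cdot\tau=1$ and $\tau\prec\alpha$.

Let $j\geq1$ be maximal such that $\alpha_1=\alpha-j\tau$ lies in $\Gamma_\rho$. We show that $\alpha_1$ is the class of a simple object. This will contradict Proposition~\ref{prop:obstruction}(b).

Consider a non-simple object of class $\alpha_1$. By Lemma~\ref{lem:neg}(a), and since $\tau^2=0$, the class of every simple object has nonnegative product with $\tau$. As $\alpha_1\cdot\tau=1$, one composition factor has a class $\beta$ with $\beta\cdot\tau=1$, and the classes of the others are orthogonal to $\tau$. If one of the latter had square $\geq0$, it would be proportional to $\tau$, hence equal to $\tau$ by Proposition~\ref{prop:obstruction}(a). This is excluded by the choice of $j$. So they all have $p=0$.

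Let $\zeta=\alpha_1-\beta$ be their sum. Since $\zeta\cdot\tau=0$, we have
\[
\beta^2=\alpha_1^2-2\,\alpha\cdot\zeta+\zeta^2 .
\]
Here $\alpha\cdot\zeta\geq0$ because $\zeta\prec\alpha$, and $\zeta^2\leq0$. If $\zeta^2=0$, then $\zeta$ is a positive multiple of $\tau$ and $\alpha\cdot\zeta>0$. In all cases $p(\beta)<p(\alpha_1)$. Corollary~\ref{cor:dim} now gives a simple object of class $\alpha_1$.
\end{proof}

The two examples of the introduction are special cases of the following statement, to be compared with \cite[Th.~8.1]{CB01}.

\begin{corollary}\label{cor:chamber}
Let $\alpha\in\cF$ with $\rho(\alpha)\in\ZZ q$. An irreducible equation of type $(\rho,\alpha)$ exists if and only if neither of the following holds:
\begin{enumerate}
\item[(i)] $\alpha=k\delta$, and $\rho(k'\delta)\in\ZZ q$ for some $0<k'<k$;
\item[(ii)] $\alpha=k\delta+e_8-e_9$ with $k\geq2$, and $\rho(\delta)\in\ZZ q$.
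\end{enumerate}
\end{corollary}

\begin{proof}
In these two cases, condition (3) fails with $\beta=k'\delta$ and $\beta=\delta$ respectively. Conversely, suppose that (3) fails, and let $\tau$ be as in Lemma~\ref{lem:isotropic}. The only affine subdiagram of $E_{n+1}$ is $E_9$, with null root $\delta$. By \cite[Prop.~5.7]{Kac}, the isotropic elements of $\cF$ are the multiples of $\delta$. If $\alpha$ is proportional to $\tau$, we are therefore in case (i).

Otherwise $\alpha\cdot\tau=1$ and $\tau\prec\alpha$, so $\alpha$ is not a multiple of $\delta$. Reflecting the root $\tau$ into $\cF$ shows that $\tau-\delta$ is a nonnegative combination of simple roots. Hence $0<\alpha\cdot\delta\leq\alpha\cdot\tau=1$. Since $\alpha\cdot\delta=m_9+\dots+m_n$, we get $m_9=1$ and $m_i=0$ for $i>9$. The only simple root with coefficient $1$ in $\delta$ is $e_7-e_8$. So $\alpha$ has product $1$ with this root, and $0$ with the other simple roots of $E_9$. It follows that $\alpha-(e_8-e_9)$ lies in the radical of the lattice $E_9$. Thus $\alpha=k\delta+e_8-e_9$, and $k\geq2$ because $m_8\geq m_9$.

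Finally, $\tau$ and $\alpha-\tau$ have nonnegative squares and product $1$, and one of them is orthogonal to $\delta$. That one equals $\delta$, so $\rho(\delta)\in\ZZ q$.
\end{proof}

\section{Moduli}
\subsection{Proof of Theorem \ref{th:C}}
We apply to the families of Lemma~\ref{lem:test} the Chern class argument of Mukai \cite{Mukai}, in the form given by Kaledin, Lehn and Sorger \cite[\S4]{KLS}.

By \S\ref{sub:suff}, simple objects are dense in $\cM_\rho(\alpha)$. They lie in the open substack of bricks, which is smooth of dimension $\alpha^2+1$ by Lemma~\ref{lem:deform}(a). It is enough to show that they all lie in one connected component of this substack. If $p=p(\alpha)$ is zero, two simple objects of class $\alpha$ are isomorphic by Lemma~\ref{lem:neg}(a).

Let $p\geq1$, and suppose that simple objects $S$ and $T$ lie in different components. Apply Lemma~\ref{lem:test} to $T$. The set of $y$ for which $F_y$ is a brick is open in $Y$, hence connected. So no $F_y$ is isomorphic to $S$. Since $[F_y]=[S]$, the object $S$ satisfies \eqref{eq:nohom}. Hence $\mathcal V=\cH(S)[1]$ is a vector bundle of rank $2p-2$, and $[\mathcal V]=-[\cH(T)]$.

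Let $\sigma:\widetilde Y\to Y$ be the blow-up of $Y_T$, with exceptional divisor $\Delta$. Let $K^0\to K^1\to K^2$ be the pullback of a complex of vector bundles representing $\cH(T)$. Let $\widetilde K^0$ be the saturation of the image of $K^0$ in $K^1$, and let $\widetilde K^2$ be the image of $K^1$ in $K^2$. By \eqref{eq:model}, $\widetilde K^0$ is a subbundle of $K^1$, the sheaf $\widetilde K^2$ is locally free, and
\[
\widetilde K^0/K^0\simeq\cO_\Delta(\Delta),\qquad K^2/\widetilde K^2\simeq\cO_\Delta.
\]
The middle cohomology $\mathcal W$ of $\widetilde K^0\to K^1\to\widetilde K^2$ is therefore a vector bundle of rank $2p-2$, with
\[
[\mathcal W]=\sigma^*[\mathcal V]-[\cO(\Delta)]-[\cO(-\Delta)]+2[\cO].
\]
Its total Chern class is $\sigma^*c(\mathcal V)/(1-\Delta^2)$. Now $\Delta\cdot\sigma^*c_i(\mathcal V)=0$ for $i>0$, and $c_{2p}(\mathcal V)=0$. So $c_{2p}(\mathcal W)=\Delta^{2p}$, which has degree $-\#Y_T\neq0$. This is impossible for a bundle of rank $2p-2$.\qed

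\subsection{Final remarks}
The hypothesis that $q$ has infinite order is essential to our method. It makes the shifts of the parameters Zariski dense, it gives $\cA_\rho$ finite length, and it makes the Chern class of an equation determine its class in $K_0(X_\rho)$. We have not treated torsion values of $q$, for which $X_\rho$ is an order on a commutative surface \cite{R19}. Nor have we treated singular anticanonical curves.

\appendix
\section*{Appendix: proof of Proposition \ref{prop:dim}}
Let $M\in\cA_\rho$ have class $\alpha$. Let $T_1,\dots,T_t$ be its pairwise non-isomorphic composition factors, with classes $\tau_i$, and set $p_i=p(\tau_i)\geq0$. It is enough to obtain the bound $\alpha^2/2+\sum p_i$.

We construct a filtration $0=M_0\subset\dots\subset M_l=M$ from the top. Given $M_a\neq0$, choose a simple quotient $T_{i(a)}$ and set $k_a=\hom(M_a,T_{i(a)})$. Let $M_{a-1}$ be the kernel of the natural surjection $M_a\to T_{i(a)}^{\oplus k_a}$. The numbers $h_a=\hom(M_{a-1},T_{i(a)})$ have two properties.
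\begin{enumerate}
\item[(a)] Let $a'$ be the largest index $<a$ with $i(a')=i(a)$. Then $h_a\leq k_{a'}$, and $h_a=0$ if there is no such index. Indeed, $T_{i(a)}$ is not a composition factor of $M_{a-1}/M_{a'}$, so a morphism $M_{a-1}\to T_{i(a)}$ is determined by its restriction to $M_{a'}$.
\item[(b)] If $p_{i(a)}=0$, then $h_a=0$. Indeed, $T_{i(a)}$ then has no self-extension. So every morphism $M_{a-1}\to T_{i(a)}$ extends to $M_a$, and hence vanishes.
\end{enumerate}

Now fix the numerical data $\tau_i$, $i(a)$, $k_a$, $h_a$, subject to (a) and (b). There are countably many choices. By Lemma~\ref{lem:deform}(a), the bricks of class $\tau_i$ all occur in countably many families parametrized by varieties of dimension $2p_i$. Fix one such family for each $i$. Over the product of their bases, we build the stack of filtered objects with the given data, one step at a time. At step $a$ we restrict to the locus where $\hom(M_{a-1},T_{i(a)})=h_a$, and we choose an extension of $T_{i(a)}^{\oplus k_a}$ by $M_{a-1}$ modulo $\mathrm{GL}_{k_a}$. By \eqref{eq:RR}, the stack of such choices has dimension
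\begin{multline*}
k_a\bigl(\ext^1(T_{i(a)},M_{a-1})-\hom(T_{i(a)},M_{a-1})\bigr)-k_a^2\\
=k_a\,\tau_{i(a)}\cdot c_1(M_{a-1})+k_ah_a-k_a^2.
\end{multline*}
Expanding $\alpha^2$ gives
\[
\sum_ak_a\,\tau_{i(a)}\cdot c_1(M_{a-1})=\frac{\alpha^2}2-\sum_ak_a^2\,(p_{i(a)}-1).
\]
Set $Q_i=\sum_{i(a)=i}k_a^2\geq1$. The stack of filtered objects is of finite type, and its dimension is at most
\[
\frac{\alpha^2}2+\sum_{i=1}^t\Bigl(2p_i-p_iQ_i+\sum_{i(a)=i}k_ah_a\Bigr).
\]
If $p_i=0$, the $i$-th term is zero by (b). If $p_i\geq1$, then (a) and the inequality $k_ak_{a'}\leq(k_a^2+k_{a'}^2)/2$ give $\sum_{i(a)=i}k_ah_a\leq Q_i-1$. The $i$-th term is then at most $2p_i-1-(p_i-1)Q_i\leq p_i$.

Forgetting the filtration is injective on automorphism groups. The image in $\cM_\rho(\alpha)$ is therefore a constructible subset of dimension at most $\alpha^2/2+\sum p_i$.\qed

\end{document}
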